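# A short counting proof of the size-Ramsey bound for paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudek and Prałat proved that the size-Ramsey number of the $n$-vertex path satisfies $5n/2-15/2\le \hat R(P_n)\le 74n$ for large $n$. We give a short, self-contained proof with $72$ in place of $74$. The upper bound needs only depth-first search, the binomial theorem and the inequality $12\cdot 8^4<15^4$. A small modification gives $68n$, and the same count gives the optimal order $r^2(\log r)\,n$ for $r$ colours.

## 1. Introduction

Write $G\to(P_n)_r$ if every $r$-colouring of the edges of $G$ contains a monochromatic path on $n$ vertices. Let $\hat R_r(P_n)$ be the least number of edges of such a graph $G$. We omit $r$ when $r=2$.

**Previous results.** Answering a question of Erdős, Beck [2] proved that $\hat R(P_n)<900n$ for large $n$. The constant was lowered to $720$ by Bollobás [7], to $137$ by Dudek and Prałat [8], and to $91$ by Letzter [14]. Dudek and Prałat [9] then proved that, for large $n$,
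$$
\frac{5n}{2}-\frac{15}{2}\ \le\ \hat R(P_n)\ \le\ 74n. \tag{1}
$$
Bal and DeBiasio [1] have since raised the lower bound to $(3.75-o(1))n$. To our knowledge, $74n$ remains the best upper bound, and [9] contains its only proof.

That proof uses two depth-first searches to find four vertex sets forming two pairs, with no edges across either pair. It then excludes such sets from a random $27$-regular graph on $5.4806n$ vertices. This requires a first-moment calculation in the configuration model, Stirling's formula, and the maximisation of a function of four variables, which is completed numerically. The easier calculations in binomial random graphs give only the constants $137$ [8], $91$ [14] and $83.7$ [9].

**What is new.** We prove the following strengthening of (1).

**Theorem 1.** *For every $n\ge 200$,*
$$
\lfloor 5n/2\rfloor-4\ \le\ \hat R(P_n)\ \le\ 72n.
$$
*Moreover, all but an exponentially small proportion of the graphs $G$ with $10n$ labelled vertices and $72n$ edges satisfy $G\to P_n$.*

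Our contribution is the proof of the upper bound. Instead of verifying an expansion property of a host graph, we count the graphs that are unions of two $P_n$-free graphs, and find that there are too few of them. We use no configuration model, Stirling's formula or optimisation, and we quote no other result.

Depth-first search was brought to size-Ramsey problems by Ben-Eliezer, Krivelevich and Sudakov [5]. The idea of recording the search as a sequence of queries, and counting the queries, is taken from Krivelevich and Sudakov's treatment of the phase transition [13]. Here we use the sequence as a code for each colour class.

The lower bound is the easy half, and we claim no new idea for it. It follows the scheme of [3, 6, 9], as simplified in [1].

Sections 2 and 3 prove Theorem 1. Section 4 gives two extensions that are not needed for it. Our host graph differs from that of [9], and we do not treat the separate results of [9] on $G(n,p)$ with $np\to\infty$.

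## 2. The upper bound

Throughout, $K=\binom N2$ is the number of pairs in $[N]=\{1,\dots,N\}$.

### The code of a graph

Let $H$ be a graph on $[N]$. To *query* a pair is to write down $1$ if it is an edge of $H$, and $0$ otherwise. We query all pairs in the order given by depth-first search.

Maintain a path $P$ in $H$, initially empty, and a set $U$ of unvisited vertices, initially $[N]$. Repeat the following until both are empty.

- If $P$ is empty, move the least vertex of $U$ to $P$.
- Otherwise let $v$ be the last vertex of $P$. Take the least $u\in U$ such that $vu$ has not been queried, and query $vu$. If it is an edge, move $u$ from $U$ to the end of $P$. If there is no such $u$, remove $v$ from $P$ and call it *finished*.

Then query the remaining pairs in lexicographic order. Call the resulting string $s(H)\in\{0,1\}^K$ the *code* of $H$.

The code has exactly $e(H)$ ones. It also determines $H$, because each queried pair is determined by the earlier answers.

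**Lemma 2.** *Let $n\le t\le N$, and let $q$ be an integer with $0\le q\le\frac12\big((N-n)^2-(N-t)^2\big)$. If $H$ contains no $P_n$, then the first $q$ digits of $s(H)$ include at most $t$ ones.*

*Proof.* Stop the search just after the $t$-th vertex leaves $U$. Every answer $1$ removes a vertex from $U$, so at most $t$ ones have been written. It remains to show that at least $q$ pairs have been queried.

Since $P$ always has fewer than $n$ vertices, at least $t-n$ vertices are finished. When the $i$-th of them was finished, more than $N-n-i$ vertices were still in $U$, and it had been queried against all of them. No pair is counted twice in this way, since a finished vertex never returns to $U$. So the number of queries is at least
$$
\sum_{i=1}^{t-n}\Big(N-n-i+\frac12\Big)=\frac{(N-n)^2-(N-t)^2}{2}\ge q. \qquad\square
$$

### The count

Consider the binary strings of length $a+b$ that have $M$ ones, at most $k$ of which lie in a prescribed set of $a$ positions. For any $\theta\ge1$, their number is
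$$
\sum_{j\le k}\binom aj\binom b{M-j}\ \le\ \sum_{j=0}^{M}\theta^{\,k-j}\,\frac{a^j\,b^{M-j}}{j!\,(M-j)!}\ =\ \frac{\theta^k\,(a/\theta+b)^M}{M!}. \tag{2}
$$

*Proof of the upper bound in Theorem 1.* Let $N=10n$ and $M=72n$, so that $K=5n(10n-1)$. Call the first $4K/5$ digits of a code its *head* and the rest its *tail*. Since $4K/5\le 40n^2=\frac12\big((9n)^2-n^2\big)$, Lemma 2 with $t=9n$ shows that the code of a $P_n$-free graph has at most $9n$ ones in its head.

Call a graph $G$ on $[N]$ with $M$ edges *bad* if $G\not\to P_n$. A bad graph is the edge-disjoint union of two $P_n$-free graphs $B$ and $R$, so it is determined by the concatenation of $s(B)$ and $s(R)$. This string has $M$ ones, at most $18n$ of which lie in the two heads.

Apply (2) with $a=8K/5$, $b=2K/5$, $k=18n$ and $\theta=12$. The number of bad graphs is at most
$$
\frac{12^{18n}\,(8K/15)^M}{M!}.
$$
There are $\binom KM\ge (K-M)^M/M!$ graphs on $[N]$ with $M$ edges. As $M=4\cdot18n$, the proportion that are bad is at most
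$$
\left(\frac{12\,(8/15)^4}{(1-M/K)^4}\right)^{18n}.
$$
For $n\ge200$ we have
$$
12\Big(\frac8{15}\Big)^4=\frac{49152}{50625}<0.971<1-\frac{288}{9995}\le 1-\frac{4M}{K}\le\Big(1-\frac MK\Big)^4 .
$$
So the proportion is less than $1$, and it tends to $0$ exponentially fast. $\square$

## 3. The lower bound

Let $G\to P_n$. Passing to a component, we may assume that $G$ is connected. Put $h=\lfloor n/2\rfloor$.

First, $G$ has at least $n+h-1$ vertices. Otherwise, as in [11], split its vertices into sets $X$ and $Y$ with $|X|\le h-1$ and $|Y|\le n-1$. Colour the edges meeting $X$ red and the others blue. A red path has at most $2|X|+1<n$ vertices, and a blue path lies in $Y$. This contradicts $G\to P_n$.

So $G$ contains a tree on exactly $n+h-1$ vertices. If this tree contains a $P_n$, delete a middle edge of that path. Each of the two resulting components has at least $h$ vertices, and hence at most $n-1$. In either case we obtain a $P_n$-free forest with at least $n+h-3$ edges.

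Colour this forest red and all other edges blue. There must be a blue $P_n$, so
$$
e(G)\ge (n+h-3)+(n-1)=\lfloor 5n/2\rfloor-4.
$$
This completes the proof of Theorem 1. $\square$

## 4. Two extensions

### A better constant

The count in Section 2 records every pair twice. Recording the pairs in one of the tails only once improves the constant.

**Theorem 3.** *For all sufficiently large $n$, $\hat R(P_n)\le 68n$.*

*Proof.* Keep the notation of Section 2, but take $M=68n$, and identify graphs with their edge sets. Let $G=B\cup R$ be bad, and let $T$ be the set of $K/5$ pairs queried in the tail of $s(B)$. Record three strings:

1. the head of $s(B)$, of length $4K/5$;
2. the indicator string of $G\cap T$ as a subset of $T$, in lexicographic order, of length $K/5$;
3. the code $s(R\setminus T)$ with the digits of the pairs in $T$ deleted, of length $4K/5$.

The first string determines $T$ and $B\setminus T$. The second then determines $G\cap T$. The third determines $R\setminus T$: we replay the search, supplying the answer $0$ whenever a pair of $T$ is queried. So the three strings determine $G$, and together they contain $M$ ones.

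Only $K/5$ digits were deleted, so the first $3K/5$ digits of the third string come from the head of $s(R\setminus T)$. These digits and the first string together contain at most $18n$ ones. Apply (2) with $a=7K/5$, $b=2K/5$, $k=18n$ and $\theta=10$. The proportion of bad graphs is at most
$$
\left(\frac{10^{18}\cdot0.54^{68}}{(1-M/K)^{68}}\right)^{n}.
$$
Since $0.54^{17}<3\cdot10^{-5}$, the numerator is less than $0.81$. The denominator tends to $1$, so the proportion tends to $0$. $\square$

### More colours

For $r$ colours and large $n$, the bounds in [9] are
$$
\frac{r(r+3)}4\,n-\frac{r(5r+11)}4+3\ \le\ \hat R_r(P_n)\ \le\ 33r4^rn.
$$
Krivelevich [12] improved the upper bound to $O(r^2(\log r)\,n)$, and Dudek and Prałat [10] obtained $600r^2(\ln r)\,n$. Beke, Li and Sahasrabudhe [4] proved that this order of magnitude is correct. Our arguments recover both displayed bounds and replace $600$ by $35$.

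**Theorem 4.** *For every $r\ge2$ and all sufficiently large $n$,*
$$
\frac{r(r+3)}4\,n-\frac{r(5r-1)}4\ \le\ \hat R_r(P_n)\ \le\ 35\,r^2(\ln r)\,n.
$$

*Proof.* For the upper bound, take $N=8rn$ and $M=\lfloor35r^2(\ln r)\,n\rfloor$. Let the tail of a code now be its last $K/(4r)=n(N-1)$ digits. The head has $(N-2n)(N-1)/2\le (N-n)^2/2$ digits. By Lemma 2 with $t=N$, it contains at most $N$ ones if the graph is $P_n$-free.

Encode a graph $G\not\to(P_n)_r$ by concatenating the codes of $r$ colour classes that are $P_n$-free. Apply (2) with $a\le rK$, $b=K/4$, $k=rN$ and $\theta=4r\le r^3$. Among graphs on $[N]$ with $M$ edges, the proportion of such $G$ is at most
$$
\frac{r^{24r^2n}}{\big(2(1-M/K)\big)^M}=r^{(24-35\ln2+o(1))\,r^2n}.
$$
This tends to $0$, because $35\ln2>24$.

For the lower bound, let $G\to(P_n)_r$ be connected, and put $h=\lfloor n/2\rfloor$ and $m=n+(r-1)(h-1)$. Suppose $G$ has fewer than $m$ vertices. Split them into sets $X_1,\dots,X_{r-1}$ of size at most $h-1$ and a set $X_r$ of size at most $n-1$. Colour each edge with the least $i$ such that it meets $X_i$. As in Section 3, there is no monochromatic $P_n$, a contradiction.

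So $G$ contains a tree on $m$ vertices. While the current forest contains a $P_n$, delete a middle edge of that path. Every component always has at least $h$ vertices. After $r-1$ deletions, each component would therefore have at most $m-(r-1)h<n$ vertices. Hence the process ends with a $P_n$-free forest $F$ with at least $m-r$ edges.

Since $F$ can be given its own colour, $G-E(F)\to(P_n)_{r-1}$. Thus
$$
\hat R_r(P_n)\ge \hat R_{r-1}(P_n)+(n-1)+(r-1)(h-2).
$$
Starting from $\hat R_1(P_n)=n-1$, we get $\hat R_r(P_n)\ge r(n-1)+\binom r2(h-2)$. The claim follows from $h\ge(n-1)/2$. $\square$
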